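# Sharp stability and minimax rates for inverse random source problems at a single frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider polyharmonic, electromagnetic and elastic waves driven by a microlocally isotropic Gaussian source. Li, Liang and Wang bounded the strength of one source by the size of its own far-field correlations at one wavenumber $k$. We estimate the difference of two arbitrary strengths and determine the modulus of continuity up to constants independent of $k$. We then replace exact correlations by $N$ realizations and find the minimax reconstruction error jointly in $N$ and $k$. The effective sample size is $Nk^{d-1}$. In particular, one realization at one frequency gives a reconstruction that converges almost surely as $k\to\infty$. In three dimensions we recover the whole strength matrix for both Maxwell's equations and elasticity. In planar elasticity this is impossible, and we identify the recoverable part.

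## 1. Introduction

Let $f$ be a centered Gaussian source in $\mathbb R^d$ whose covariance is a pseudodifferential operator with principal symbol $\sigma(x)|\xi|^{-m}$. This microlocally isotropic (GMIG) model goes back to Lassas, Päivärinta and Saksman [2]. The problem is to recover the *strength* $\sigma$ from the radiated far field.

### Known results

Let $F^f$ be the far-field correlation at wavenumber $k$, normalized as in Section 2. The main theorem of Li, Liang and Wang [1] states that, for integer $s>d$ and under further regularity assumptions,
$$
\|\sigma\|_{L^\infty}\le C\,k^{d/s}\,(1+\|\sigma\|_{H^s})\,\|F^f\|_\infty
\qquad\text{for } k>k_0(f). \tag{1.1}
$$
For Maxwell's equations they assume that $f$ is divergence free. For elasticity they estimate $\operatorname{tr}\sigma$. The proof uses $\sigma\ge0$, so it does not apply to the difference of two strengths.

Other results for GMIG sources use a continuum of frequencies. Li, Li and Wang [3] recover $\sigma$ from one realization by averaging over frequency bands tending to infinity. Wang, Xu and Zhao [4] prove stability from multi-frequency correlations.

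More is known for white noise, where the covariance is exactly multiplication by $\sigma$.

- Mickan and Hohage [6], improving Li and Liang [5], prove logarithmic and Hölder-logarithmic stability from acoustic near-field correlations. They also obtain convergence rates under deterministic data errors. See [9] for a scalar strength in Maxwell's equations.
- Qiu, Xu and Zhao [7] prove logarithmic stability for the three-dimensional fractional Helmholtz equation. For *ordered* strengths $\sigma_1\ge\sigma_2$ they obtain the optimal Hölder exponent $(2s-3)/(2s+3)$.
- The same authors [8] give finite-sample upper bounds from cross-frequency data in a known medium.

### What is new

To my knowledge the following results are new. They hold for all three equations and every order $m\in\mathbb R$, with unknown lower-order terms in the covariance.

1. A single-frequency stability estimate for two arbitrary GMIG sources, with a matching lower bound (Theorem 1). The frequency threshold is uniform over the a priori class.
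2. The minimax rate from $N\ge1$ realizations, sharp in both $N$ and $k$ (Theorem 2). This also gives new sharp rates for white noise.
3. Almost sure recovery from one realization with no averaging in frequency (Theorem 3).
4. Recovery of the full matrix in these theorems when $d=3$, with no divergence condition, and a counterexample in planar elasticity.

We also lower the exponent $d/s$ in (1.1) itself to the optimal value $2d/(2s+d)$ (Proposition 4).

Our results concern homogeneous media. They do not replace the logarithmic estimates for white noise at fixed $k$. Theorem 1(c) shows that such estimates are false for GMIG sources.

## 2. Setting and results

Let $d\in\{2,3\}$. Write $B_r$ for the ball of radius $r$ about $0$, $B=B_1$, and $S=\mathbb S^{d-1}$. Matrices carry the Frobenius norm. We use
$$
\hat g(\gamma)=\int e^{-ix\cdot\gamma}g(x)\,dx,\qquad
\|g\|_{H^t}=\|\langle\gamma\rangle^t\hat g\|_{L^2},\qquad
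\|g\|_{\dot H^{-1/2}}=\||\gamma|^{-1/2}\hat g\|_{L^2},
$$
where $\langle\gamma\rangle=(1+|\gamma|^2)^{1/2}$. For functions of $x$, put $\|g\|_q=\|g\|_{L^q(B)}$.

### Sources

Fix $m\in\mathbb R$, $s>1+d/2$ and $L>0$. Let $f$ be a centered Gaussian $\mathbb R^p$-valued distribution supported in $\bar B$, and put
$$
\Gamma(\eta,\xi)=\mathbb E\big[\hat f(\eta)\hat f(\xi)^*\big].
$$
We write $f\in\mathcal G$ if there is a real, symmetric, positive semidefinite matrix function $\sigma=\sigma_f$, supported in $\bar B$, such that
$$
\|\sigma\|_{H^s}\le L,\qquad \|\langle\gamma\rangle^{s-1}R_f\|_{L^2}\le L,
$$
where
$$
R_f(\gamma)=\sup_{|\xi|\ge1}|\xi|\,\Big||\xi|^m\,\Gamma(\xi+\gamma,\xi)-\hat\sigma(\gamma)\Big|.
$$

If the covariance has symbol $c(x,\xi)$, then $\Gamma(\xi+\gamma,\xi)=\int e^{-ix\cdot\gamma}c(x,\xi)\,dx$. In [1], $c=\sigma|\xi|^{-m}+r$, where $r\in S^{-m-1}$ is compactly supported in $x$. Then $R_f$ is rapidly decreasing. So every source in the stability theorems of [1] belongs to $\mathcal G$, with the same $s$, for some $L$. White noise is the case $m=0$, $R_f=0$.

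### Data

Up to known nonzero scalar factors, the far-field patterns are
$$
Y_j(\theta)=\kappa_j^{m/2}P_j(\theta)\hat f(\kappa_j\theta),\qquad \kappa_j=c_jk,\quad\theta\in S,
$$
with the following channels $j$.

- **Polyharmonic waves:** $(-\Delta)^\ell u-k^{2\ell}u=f$. Here $p=1$, $c_1=1$ and $P_1=1$.
- **Maxwell's equations:** $\nabla\times\nabla\times E-k^2E=ikf$. Here $p=d=3$, $c_1=1$ and $P_1=I-\theta\theta^\top$.
- **Elasticity:** $c_2^{-2}\Delta u+(c_1^{-2}-c_2^{-2})\nabla(\nabla\cdot u)+k^2u=f$ with $0<c_1<c_2$. Here $p=d$, $P_1=\theta\theta^\top$ and $P_2=I-\theta\theta^\top$.

The correlations are
$$
F^f_j(\theta,\phi)=\mathbb E[Y_j(\theta)Y_j(\phi)^*],\qquad
\|F\|_q=\max_j\|F_j\|_{L^q(S\times S)}.
$$
Since $\overline{Y_j(\phi)}=Y_j(-\phi)$, these are the data of [1] after normalization. Put $\kappa_*=\min_j\kappa_j$.

*Remark.* The Maxwell theorem of [1] assumes $\nabla(\nabla\cdot f)=0$. Then $\theta^\top\Gamma(t\theta,t\theta)\theta=0$ for all $t>0$, so $\theta^\top\hat\sigma(0)\theta=0$ for all $\theta$. This forces $\sigma=0$. It is therefore essential to drop that assumption.

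### The recoverable part

Let $\Pi$ be the identity, except in planar elasticity. In that case let $\Pi$ be the Fourier multiplier
$$
\Pi(\gamma)A=(e^\top Ae)\,ee^\top+(\nu^\top A\nu)\,\nu\nu^\top,
\qquad e=\gamma/|\gamma|,\quad \nu\in S\cap\gamma^\perp .
$$
In all cases $\operatorname{tr}\Pi\sigma=\operatorname{tr}\sigma$, and $\Pi(hI)=hI$ for scalar $h$.

In Theorems 1–3, the threshold $k_0\ge\max(3,1/c_1)$ and the constants in $\lesssim$ and $\asymp$ depend only on the equation and on $d,m,s,L,q$.

**Theorem 1 (sharp stability).** *Let $k\ge k_0$. For $f,g\in\mathcal G$ put $h=\Pi(\sigma_f-\sigma_g)$.*

*(a) For all $f,g\in\mathcal G$,*
$$
\|h\|_{\dot H^{-1/2}}+k^{-1}\;\asymp\; k^{(d-1)/2}\|F^f-F^g\|_2+k^{-1}.
$$

*(b) For $2\le q\le\infty$ and $0\le\varepsilon\le1$,*
$$
\sup\big\{\|h\|_q:\ f,g\in\mathcal G,\ \|F^f-F^g\|_\infty\le\varepsilon\big\}
\;\asymp\;\varepsilon^{\alpha_q}+k^{-1},
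\qquad \alpha_q=\frac{s-d/2+d/q}{s+d/2}.
$$

*(c) There are $f,g\in\mathcal G$ whose far fields $(Y_j)_j$ at wavenumber $k$ have the same law, although $\|h\|_2\gtrsim k^{-1}$ and $\|h\|_{\dot H^{-1/2}}\gtrsim k^{-1}$.*

*(d) In planar elasticity there are $f,g\in\mathcal G$ whose far fields at wavenumber $k$ have the same law, although $\|\sigma_f-\sigma_g\|_2\gtrsim1$.*

Now suppose that we observe $N$ independent copies of $(Y_j)_j$ at one wavenumber $k$. Put
$$
n=Nk^{d-1},\qquad
\rho_2(n)=n^{-\frac{s}{2s+d+1}},\qquad
\rho_\infty(n)=\Big(\frac{\log n}{n}\Big)^{\frac{s-d/2}{2s+1}}.
$$

**Theorem 2 (minimax rate).** *For $q\in\{2,\infty\}$, all $k\ge k_0$ and all $N\ge1$,*
$$
\inf_{\tilde\sigma}\ \sup_{f\in\mathcal G}\ \mathbb E\|\tilde\sigma-\Pi\sigma_f\|_q
\;\asymp\;\rho_q(Nk^{d-1})+k^{-1}.
$$
*The infimum is over all measurable functions of the observations. The explicit estimator (4.1) attains the rate.*

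For $N=1$, the optimal $L^2$ error is thus $k^{-s/(s+2)}$ when $d=3$ and $k^{-s/(2s+3)}$ when $d=2$.

**Theorem 3 (one realization).** *Let $f\in\mathcal G$. Let $\tilde\sigma^{(k)}$ be the estimator for $q=\infty$ and $N=1$, computed at wavenumber $k$ from one fixed realization of $f$. Almost surely,*
$$
\limsup_{k\to\infty}\ \frac{\|\tilde\sigma^{(k)}-\Pi\sigma_f\|_\infty}{\rho_\infty(k^{d-1})}\lesssim1 .
$$
*In particular, the far fields of one realization on any unbounded set of wavenumbers, however sparse, determine $\Pi\sigma_f$.*

**Proposition 4 (sharp form of (1.1)).** *Instead of $f\in\mathcal G$, assume only that its strength $\sigma\ge0$ lies in $H^s$ for some $s>d/2$, and that $R_f(0)\le R_0$ with $R_0>0$. Let $\mu=\int\operatorname{tr}\sigma>0$. If $\kappa_1\ge\max(1,2pR_0/\mu)$, then for all three equations*
$$
\|\sigma\|_\infty\le C\big(k\|\sigma\|_{H^s}/R_0\big)^{\frac{2d}{2s+d}}\,\|F^f\|_\infty ,
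$$
*where $C$ depends only on $d$, $s$ and the equation. For fixed $R_0$ and bounded $\|\sigma\|_{H^s}$, the power of $k$ cannot be lowered.*

The frequency condition in Proposition 4 is the one used in [1] for polyharmonic and elastic waves. All our lower bounds use classical GMIG fields with smooth $\sigma^{1/2}$.

## 3. Inverting the correlations

**Lemma 5.** *Let $f\in\mathcal G$. Then $R_f(\gamma)\lesssim\langle\gamma\rangle^{1-s}$, and $\|R_f\|_{L^r}\lesssim1$ for $1\le r\le2$. With $\gamma=\kappa_j(\theta-\phi)$,*
$$
\big|F^f_j(\theta,\phi)-P_j(\theta)\hat\sigma(\gamma)P_j(\phi)\big|\le R_f(\gamma)/\kappa_j, \tag{3.1}
$$
$$
|F^f_j(\theta,\phi)|\lesssim\langle\gamma\rangle^{-s}. \tag{3.2}
$$

*Proof.* If $u\in H^t$ is supported in $\bar B$, then $\hat u=(2\pi)^{-d}\hat\chi*\hat u$ for a fixed cutoff $\chi$. The Cauchy–Schwarz and Peetre inequalities give
$$
|\hat u(\gamma)|\le C_t\langle\gamma\rangle^{-t}\|u\|_{H^t},\qquad t\in\mathbb R. \tag{3.3}
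$$
For fixed $\xi$, the function $|\xi|^m\Gamma(\xi+\cdot,\xi)-\hat\sigma$ is the Fourier transform of a distribution supported in $\bar B$, of $H^{s-1}$ norm at most $L/|\xi|$. So (3.3) gives the pointwise bound on $R_f$. The $L^r$ bound follows from Hölder's inequality and $s-1>d/2$.

Inequality (3.1) follows from the definition of $R_f$. Finally, (3.2) follows from (3.1), from (3.3) applied to $\sigma$, and from $|\gamma|\le2\kappa_j$. ∎

Fix $\kappa=\kappa_j$. For $0<|\gamma|\le2\kappa$ and $\nu\in S\cap\gamma^\perp$, put
$$
e=\frac\gamma{|\gamma|},\quad \tau=\frac{|\gamma|}{2\kappa},\quad \beta=\sqrt{1-\tau^2},\quad
\theta_\pm=\pm\tau e+\beta\nu,\quad z_\pm=\beta e\mp\tau\nu .
$$
Then $\kappa(\theta_+-\theta_-)=\gamma$ and $z_\pm\perp\theta_\pm$. Every pair of distinct directions arises in this way. We add an index $j$ when the channel matters.

Let $d\nu$ be the uniform probability measure on $S\cap\gamma^\perp$. Then
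$$
d\gamma\,d\nu=|\mathbb S^{d-2}|^{-1}\kappa^{d-1}|\gamma|\,\beta^{3-d}\,d\theta_+\,d\theta_- . \tag{3.4}
$$
Indeed, let $\vartheta$ be the angle between $\theta_+$ and $\theta_-$. Under both measures the frame $(e,\nu)$ is uniformly distributed. The remaining factor is $|S|\,|\gamma|^{d-1}d|\gamma|$ for $d\gamma\,d\nu$, and $|S|\,|\mathbb S^{d-2}|\sin^{d-2}\vartheta\,d\vartheta$ for $d\theta_+d\theta_-$. Now use $\sin\vartheta=|\gamma|\beta/\kappa$ and $d|\gamma|=\kappa\beta\,d\vartheta$.

**Lemma 6.** *For $0<|\gamma|\le\kappa_*$ there are uniformly bounded linear maps $D_j(\gamma,\nu)$ on $\mathbb C^{p\times p}$ such that, for every complex symmetric $A$,*
$$
\sum_j\int D_j(\gamma,\nu)\big[P_j(\theta^j_+)AP_j(\theta^j_-)\big]\,d\nu=\Pi(\gamma)A. \tag{3.5}
$$
*Their coefficients are smooth functions of $e$, $\nu$ and the $\tau_j\in[0,\frac12]$. Moreover, for all $0<|\gamma|\le2\kappa_j$ and symmetric $A$,*
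$$
P_j(\theta^j_+)AP_j(\theta^j_-)=P_j(\theta^j_+)\,(\Pi(\gamma)A)\,P_j(\theta^j_-). \tag{3.6}
$$

*Proof.* In the scalar case take $D_1=1$.

*Vector fields with $d=3$.* We use only the channel with $P=I-\theta\theta^\top$. Put $\zeta=e\times\nu$, $E=I-ee^\top$ and $M=P(\theta_+)AP(\theta_-)$. Since $A$ is symmetric,
$$
\zeta^\top M\zeta=\zeta^\top A\zeta,\qquad
z_+^\top M\zeta+\zeta^\top Mz_-=2\beta\,e^\top A\zeta,\qquad
z_+^\top Mz_-=\beta^2e^\top Ae-\tau^2\nu^\top A\nu .
$$
Both $\nu$ and $\zeta$ are uniform on the unit circle of $e^\perp$. Hence
$$
\int\zeta\zeta^\top d\nu=\tfrac12E,\qquad
\int(\zeta^\top A\zeta)\,\zeta\zeta^\top d\nu=\tfrac18\big(\operatorname{tr}(EAE)\,E+2EAE\big).
$$
Define
$$
\begin{aligned}
D[M]={}&(\zeta^\top M\zeta)(4\zeta\zeta^\top-E)
+\beta^{-1}(z_+^\top M\zeta+\zeta^\top Mz_-)(e\zeta^\top+\zeta e^\top)\\
&+\beta^{-2}(z_+^\top Mz_-+\tau^2\zeta^\top M\zeta)\,ee^\top .
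\end{aligned}
$$
The three terms average to $EAE$, to $ee^\top AE+EAee^\top$, and to $(e^\top Ae)ee^\top$. These sum to $A$. The map $D$ is bounded because $\beta^2\ge3/4$.

*Planar elasticity.* We use the $2\times2$ system of [1]. Put $M_j=P_j(\theta^j_+)AP_j(\theta^j_-)$. The matrices $M_1$ and $M_2$ are multiples of $\theta^1_+(\theta^1_-)^\top$ and $z^2_+(z^2_-)^\top$ respectively, with coefficients
$$
(\theta_+^1)^\top M_1\theta_-^1=\beta_1^2\,\nu^\top A\nu-\tau_1^2\,e^\top Ae,\qquad
(z_+^2)^\top M_2z_-^2=\beta_2^2\,e^\top Ae-\tau_2^2\,\nu^\top A\nu .
$$
This proves (3.6), which is trivial in the other cases. For $|\gamma|\le\kappa_*$ the system has determinant $1-\tau_1^2-\tau_2^2\ge1/2$. Solving it for $\nu^\top A\nu$ and $e^\top Ae$ defines $D_1$ and $D_2$. ∎

For a family of kernels $F=(F_j)$ define
$$
\mathcal AF(\gamma)=\sum_j\int D_j(\gamma,\nu)\big[F_j(\theta^j_+,\theta^j_-)\big]\,d\nu .
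$$
By (3.1) and (3.5),
$$
\big|\mathcal AF^f(\gamma)-\widehat{\Pi\sigma_f}(\gamma)\big|\lesssim R_f(\gamma)/k,
\qquad 0<|\gamma|\le\kappa_* . \tag{3.7}
$$

**Proof of Theorem 1(a).** Put $R=R_f+R_g$. Lemma 5 gives $\int|\gamma|^{-1}R^2\lesssim1$. By (3.7), Jensen's inequality and (3.4),
$$
\int_{|\gamma|\le\kappa_*}\frac{|\hat h|^2}{|\gamma|}\,d\gamma\lesssim k^{d-1}\|F^f-F^g\|_2^2+k^{-2}.
$$
The integral over $|\gamma|>\kappa_*$ is $O(k^{-2s-1})$.

Conversely, (3.1) and (3.6) give $|(F_j^f-F_j^g)(\theta,\phi)|\le|\hat h(\gamma)|+R(\gamma)/\kappa_j$. By (3.4), the pairs with $|\theta-\phi|\le1$ contribute $O(\|h\|^2_{\dot H^{-1/2}}+k^{-2})$ to $k^{d-1}\|F^f-F^g\|_2^2$. By (3.2), the other pairs contribute $O(k^{d-1-2s})=O(k^{-2})$. ∎

**Proof of the upper bound in Theorem 1(b).** By (3.7), $|\hat h|\lesssim\varepsilon+R/k$ on $|\gamma|\le\kappa_*$. For $1\le\lambda\le\kappa_*$, split the frequency space at $|\gamma|=\lambda$. The Hausdorff–Young and Hölder inequalities give
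$$
\|h\|_q\lesssim\|\hat h\|_{L^{q'}}\lesssim\varepsilon\lambda^{d-d/q}+k^{-1}+\lambda^{-(s-d/2+d/q)} .
$$
Choose $\lambda=\min(\varepsilon^{-1/(s+d/2)},\kappa_*)$ and use $s-d/2>1$. ∎

## 4. Reconstruction from finitely many realizations

Let $Y^1,\dots,Y^N$ be the observations. For $1\le\lambda\le\kappa_*$ define
$$
\tilde F_j(\theta,\phi)=\frac1N\sum_{l=1}^NY_j^l(\theta)Y_j^l(\phi)^*,\qquad
\tilde\sigma(x)=\operatorname{Re}\frac1{(2\pi)^d}\int_{|\gamma|\le\lambda}e^{ix\cdot\gamma}\mathcal A\tilde F(\gamma)\,d\gamma . \tag{4.1}
$$
We take $\lambda=\min(\lambda_q,\kappa_*)$, where
$$
\lambda_2=n^{1/(2s+d+1)},\qquad \lambda_\infty=(n/\log n)^{1/(2s+1)} .
$$
Since $\mathbb E\tilde F=F^f$, estimate (3.7) and Lemma 5 bound the bias:
$$
\|\mathbb E\tilde\sigma-\Pi\sigma\|_q\lesssim\lambda^{-(s-d/2+d/q)}+k^{-1}\lesssim\rho_q(n)+k^{-1}. \tag{4.2}
$$

For $N=1$ the kernel $\tilde F$ is not close to $F^f$. However, (3.2) says that the far field decorrelates at angular distance $1/k$. The integration over directions in (4.1) therefore acts as an average.

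**Lemma 7.** *Let $Z=\tilde\sigma-\mathbb E\tilde\sigma$. Uniformly in $x\in\mathbb R^d$ and $r\ge2$,*
$$
(\mathbb E|Z(x)|^r)^{1/r}+\lambda^{-1}(\mathbb E|\nabla Z(x)|^r)^{1/r}
\lesssim\sqrt{\frac{r\lambda^{d+1}}n}+\frac{r\lambda^d}n .
$$

*Proof.* By (3.4), the contribution of channel $j$ to an entry of $\tilde\sigma(x)$, or of $\lambda^{-1}\nabla\tilde\sigma(x)$, has the form
$$
\frac1N\sum_l\operatorname{Re}\langle KY_j^l,Y_j^l\rangle .
$$
Here $K$ is an integral operator on $L^2(S;\mathbb C^p)$ with
$$
|K(\theta,\phi)|\lesssim k^{d-1}\lambda\,\mathbf 1_{\{|\theta-\phi|\le\lambda/\kappa_j\}} .
$$
We may replace $K$ by its self-adjoint part. Schur's test and direct integration give
$$
\|K\|\lesssim\lambda^d,\qquad \|K\|_{\rm HS}^2\lesssim k^{d-1}\lambda^{d+1}.
$$

Regard $L^2(S;\mathbb C^p)$ as a real Hilbert space, and let $\Sigma$ be the covariance operator of the Gaussian vector $Y_j$. Since $s>d-1$, (3.2) and Schur's test give
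$$
\langle\Sigma u,u\rangle\le\mathbb E|\langle Y_j,u\rangle|^2
=\iint u(\theta)^*F^f_j(\theta,\phi)u(\phi)\,d\theta\,d\phi\lesssim k^{1-d}\|u\|^2 .
$$
So the eigenvalues $\mu_i$ of $\Sigma^{1/2}K\Sigma^{1/2}$ satisfy
$$
\sum_i\mu_i^2\lesssim k^{1-d}\lambda^{d+1},\qquad \sup_i|\mu_i|\lesssim k^{1-d}\lambda^d .
$$
The centered contribution has the law of $N^{-1}\sum_{l,i}\mu_i(g_{li}^2-1)$, with independent standard normal $g_{li}$. Bernstein's inequality [11, Theorem 2.8.2], integrated to moments, states that
$$
\Big(\mathbb E\Big|\sum_i b_i(g_i^2-1)\Big|^r\Big)^{1/r}\le C\big(\sqrt r\,\|b\|_{\ell^2}+r\|b\|_{\ell^\infty}\big).
$$
This proves the lemma. ∎

**Proof of the upper bounds in Theorem 2.** For $q=2$, Lemma 7 with $r=2$ and $\lambda\le\lambda_2$ gives $\mathbb E\|Z\|_2\lesssim\rho_2(n)$.

For $q=\infty$, apply the embedding $W^{1,4}\subset L^\infty$ on balls of radius $1/\lambda$, followed by Hölder's inequality. Uniformly in $r\ge4$,
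$$
\|Z\|_\infty\lesssim\lambda^{d/r}\big(\|Z\|_{L^r(B_2)}+\lambda^{-1}\|\nabla Z\|_{L^r(B_2)}\big).
$$
Take $r=A\log n$ with a fixed $A\ge4$. Then $\lambda^{d/r}\lesssim1$, and $\lambda^{d+1}(\log n)/n\le\rho_\infty(n)^2\le1$. Lemma 7 and Markov's inequality yield
$$
(\mathbb E\|Z\|_\infty^r)^{1/r}\le C_A\rho_\infty(n),\qquad
\mathbb P\big(\|Z\|_\infty>3C_A\rho_\infty(n)\big)\le n^{-A}. \tag{4.3}
$$
Combine these bounds with (4.2). ∎

**Proof of Theorem 3.** Here $n=k^{d-1}$. For large $k$ we have $\lambda=\lambda_\infty$ and $\rho_\infty(n)\ge k^{-1}$.

Since $\mathbb E|\hat f(\xi)|^2\lesssim|\xi|^{-m}$ for $|\xi|\ge1$, there is a deterministic $t>0$ with $f\in H^{-t}$ almost surely. Applying (3.3) to $f$ and $x_if$ gives
$$
|\hat f(\xi)|+|\nabla\hat f(\xi)|\le C(\omega)\langle\xi\rangle^t .
$$
For $|\gamma|\le\kappa_*$, the points $\kappa_j\theta^j_\pm$, the matrices $P_j(\theta^j_\pm)$ and the maps $D_j$ have bounded derivatives in $k$. So does the cutoff $\lambda_\infty$. Hence there is a deterministic $b>0$ such that, for large $k$,
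$$
\|\tilde\sigma^{(k')}-\tilde\sigma^{(k)}\|_\infty\le C'(\omega)\,k^b(k'-k),\qquad k\le k'\le k+1 .
$$
Let $k_i=i^{1/(b+2)}$, so that $k_{i+1}-k_i\le k_i^{-b-1}$. Apply (4.3) with $A=b+4$. The Borel–Cantelli lemma and (4.2) prove the claim along $(k_i)$. Between consecutive $k_i$ the estimator changes by at most $C'(\omega)/k_i$, which is $o(\rho_\infty(k_i^{d-1}))$. ∎

## 5. Sources with prescribed far-field law

The next lemma constructs sources of any order $m$ whose far-field law at one frequency is known exactly. A part $b$ of their strength is invisible at that frequency. The construction is modeled on Calderón's reproducing formula.

**Lemma 8.** *There are constants $C_0,L_0>0$ with the following property. Let $k\ge k_0$. Let $a,b\in C_c^\infty(B_{3/4})$ be real symmetric matrix functions with $-a\le C_0b\le a$. Then there is a centered real Gaussian source $f=f_{a,b}$, supported in $\bar B_{7/8}$, such that:*

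*(i) its covariance is a classical pseudodifferential operator with principal symbol $(a+b)|\xi|^{-m}$;*

*(ii) $R_f(\gamma)\lesssim\langle\gamma\rangle\big(|\hat a(\gamma)|+k|\hat b(\gamma)|\big)$, and $f\in\mathcal G$ if $\|a\|_{H^s}+k\|b\|_{H^s}\le L_0$;*

*(iii) for all channels $i,j$ and all $\theta,\phi\in S$,*
$$
\Gamma(\kappa_i\theta,\kappa_j\phi)=\delta_{ij}\,\kappa_j^{-m}\,\hat a(\kappa_j(\theta-\phi)). \tag{5.1}
$$

Because $f$ is real and Gaussian, (5.1) determines the joint law of its far fields at wavenumber $k$.

*Proof.* **Step 1: a kernel.** Fix an integer $m_0\ge|m|+1$. For a real radial function $\psi_0$, put $\psi=\Delta^{m_0}\psi_0$ and write $\hat\psi(\xi)=\Psi(|\xi|)$. Define
$$
\Phi_{ij}(t)=t^{m-1}\Psi(c_it)\Psi(c_jt).
$$
We claim that $\psi_0\in C_c^\infty(B_{1/8})$ can be chosen so that
$$
\int_0^\infty t^{m-1}\Psi(t)^2\,dt=1,\qquad \int_0^\infty\Phi_{ij}\,dt=\delta_{ij}c_j^{-m}. \tag{5.2}
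$$
With one channel this is just a normalization.

With two channels, consider the quadratic form $\psi_0\mapsto\int_0^\infty\Phi_{12}$, which is continuous on real radial Schwartz functions. It takes both signs: let $\hat\psi_0$ be the sum or the difference of narrow nonnegative radial bumps at radii $c_1$ and $c_2$. By density it takes opposite signs at two compactly supported functions. These are linearly independent, so the form vanishes at a nonzero function on the segment between them. Dilation preserves this property and shrinks the support. Normalizing gives (5.2).

**Step 2: two weights.** Let $V$ be the span of the $\Phi_{ij}$. It is a finite-dimensional space of integrable, real-analytic functions on $(0,\infty)$ that decrease rapidly at infinity. No nonzero element vanishes on $(\frac12,1)$. Therefore every linear functional on $V$ is integration against some function in $C_c^\infty(\frac12,1)$, which we can choose to depend linearly on the functional.

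We thus obtain $v_k\in C_c^\infty(\frac12,1)$ with
$$
\int v_k\Phi=\int_k^\infty\Phi\quad(\Phi\in V),\qquad \|v_k\|_{L^\infty}\lesssim k^{-1}.
$$
By correcting a cutoff function in the same way, we obtain $v\in C_c^\infty([0,1))$, independent of $k$, with
$$
v=1\ \text{on }[0,\tfrac12],\qquad \int_0^\infty v\Phi=0\quad(\Phi\in V).
$$
Take $k_0$ so large that $|v_k|\le1/2$, and let $C_0=2\|v\|_{L^\infty}$.

**Step 3: the source.** For $0<t\le1$ put $\psi_t=t^{-d}\psi(\cdot/t)$ and
$$
A_t=(1+v_k(kt))\,a+v(kt)\,b .
$$
Then $A_t\ge0$, and $A_t=\sigma:=a+b$ for $t\le1/(2k)$. The quadratic form
$$
\mathcal Q(u)=\int_0^1t^{m-1}\int(\psi_t*u)^\top A_t\,(\psi_t*u)\,dx\,dt
$$
is nonnegative. It is continuous on real Schwartz functions, because $\|\psi_t*u\|_{L^2}\lesssim t^{2m_0}\|u\|_{H^{2m_0}}$. By the Bochner–Minlos theorem it is the covariance of a centered Gaussian distribution $f$. It vanishes on test functions supported outside $\bar B_{7/8}$, so $f$ is supported in $\bar B_{7/8}$ almost surely.

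The symbol of the covariance is
$$
c(x,\xi)=\int_0^1t^{m-1}\Psi(t|\xi|)\int\psi(y)e^{-ity\cdot\xi}A_t(x-ty)\,dy\,dt .
$$
The range $t\ge1/(2k)$ contributes a symbol of order $-\infty$. On the remaining range, expand $\sigma(x-ty)$ by Taylor's formula to order $J-1$. The term containing $\partial^\alpha\sigma(x)$ is homogeneous of degree $-m-|\alpha|$ for $|\xi|\ge1$, up to a rapidly decreasing error. The Taylor remainder carries a factor $t^J$ and contributes a symbol in $S^{-m-J}$. By (5.2), the leading term is $\sigma|\xi|^{-m}$. This proves (i).

**Step 4: the correlations.** We have
$$
\Gamma(\eta,\xi)=\int_0^1t^{m-1}\Psi(t|\eta|)\Psi(t|\xi|)\,\hat A_t(\eta-\xi)\,dt .
$$
For $|\eta|=c_ik$ and $|\xi|=c_jk$, this equals
$$
k^{-m}\int_0^k\Phi_{ij}\,\big[(1+v_k)\hat a(\eta-\xi)+v\,\hat b(\eta-\xi)\big]\,dt
=k^{-m}\hat a(\eta-\xi)\int_0^\infty\Phi_{ij}\,dt .
$$
This proves (iii).

Put $W=|\hat a|+k|\hat b|$. We have $|v_k(kt)|\lesssim t$ and $|v(kt)-1|\lesssim kt$. Hence $|\hat A_t|\lesssim W$ and $|\hat A_t-\hat\sigma|\lesssim tW$. Also $|\Psi(t|\xi+\gamma|)-\Psi(t|\xi|)|\lesssim t|\gamma|$. Therefore
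$$
\Big|\Gamma(\xi+\gamma,\xi)-\hat\sigma(\gamma)\int_0^1t^{m-1}\Psi(t|\xi|)^2dt\Big|
\lesssim\langle\gamma\rangle W(\gamma)\int_0^\infty t^m|\Psi(t|\xi|)|\,dt
\lesssim\frac{\langle\gamma\rangle W(\gamma)}{|\xi|^{m+1}} .
$$
For $|\xi|\ge1$, the integral on the left equals $|\xi|^{-m}(1+O(|\xi|^{-1}))$ by (5.2). This proves (ii). ∎

Fix $0\le\chi\in C_c^\infty(B_{3/4})$ with $\chi=1$ on $B_{1/2}$. Put $a_0=\delta_0\chi^2$, where $\delta_0>0$ is so small that $\|a_0I\|_{H^s}\le L_0/2$. Fix also a real function $\varphi=\partial_1\varphi_0\neq0$ with $\varphi_0\in C_c^\infty(B_{1/8})$. Below, $\delta>0$ is a sufficiently small constant.

**Completion of the proof of Theorem 1.** Let $f=f_{a_0I,0}$. For small $\delta$, each source $g$ below belongs to $\mathcal G$ by Lemma 8.

*(c)* Take $g=f_{a_0I,\,b}$ with $b=\delta k^{-1}\varphi I$. By (5.1) the far-field laws agree, while $h=-\delta k^{-1}\varphi I$.

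*(b)* Part (c) gives the lower bound $k^{-1}$. For $\varepsilon>0$, put $\lambda=\varepsilon^{-1/(s+d/2)}$ and take $g=f_{a,0}$ with
$$
a=\big(a_0+\delta\lambda^{d/2-s}\varphi(\lambda x)\big)I .
$$
By (5.1), $\|F^f-F^g\|_\infty\le C\delta\lambda^{-s-d/2}\le\varepsilon$. On the other hand, $\|h\|_q\asymp\lambda^{d/2-s-d/q}=\varepsilon^{\alpha_q}$.

*(d)* Take $g=f_{a_0I+\delta H,\,0}$, where
$$
H=\begin{pmatrix}-2\partial_1\partial_2\varphi&(\partial_1^2-\partial_2^2)\varphi\\(\partial_1^2-\partial_2^2)\varphi&2\partial_1\partial_2\varphi\end{pmatrix}\ne0 .
$$
The matrix $\hat H(\gamma)$ is a multiple of $e\nu^\top+\nu e^\top$, so $\Pi H=0$. Also $\hat H(0)=0$. By (3.6) and (5.1) the far-field laws agree, while $\sigma_g-\sigma_f=\delta H$. ∎

## 6. The minimax lower bound

Let $h\in C_c^\infty(B_{1/4})$ be a real scalar function with $|h|\le\delta_0/2$. Let $\mathbb P_h$ be the law of $(Y_j)_j$ for the source $f_{(a_0+h)I,\,0}$. We write KL for the Kullback–Leibler divergence.

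**Lemma 9.**
$$
\mathrm{KL}(\mathbb P_h\,\|\,\mathbb P_0)\lesssim k^{d-1}\Big(\|h\|_{H^{-1/2}}^2+\int_{|\gamma|>\kappa_*/2}|\hat h|^2\,d\gamma\Big).
$$

*Proof.* **Step 1: reduction to finite dimensions.** By (5.1), the scalar components of the processes $\theta\mapsto\kappa_j^{m/2}\hat f(\kappa_j\theta)$ are independent across components and channels. The observation is a function of them. So it suffices to bound the divergence for one scalar process, with wavenumber $\kappa=\kappa_j$.

Real linear combinations of the real and imaginary parts of its values are Gaussian variables $X(u)$. They are indexed by real finite sums $u$ of plane waves with $(\Delta+\kappa^2)u=0$, and
$$
\mathbb E[X(u)X(u')]=\int(a_0+h)\,uu' .
$$
The process has continuous paths, so its divergence is the supremum of the divergences of its finite-dimensional marginals.

Fix a finite-dimensional space of such $u$. Choose a basis $(u_i)$ that is orthonormal for $\int a_0uu'$; this form is definite by analyticity. The two covariance matrices are $I$ and $I+T$, where $T_{il}=\int hu_iu_l$. The operator norm of $T$ is at most $1/2$. Hence the divergence of this marginal is
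$$
\tfrac12\big(\operatorname{tr}T-\log\det(I+T)\big)\le\tfrac12\|T\|_{\rm HS}^2 .
$$

**Step 2: localization near the sphere.** Take $\chi_1\in C_c^\infty(B_{1/3})$ equal to $1$ on $B_{1/4}$. Define
$$
w(\xi)=\big(1+\kappa^{-2}(|\xi|^2-\kappa^2)^2\big)^{-1},\qquad Uu=w^{-1/2}\,\widehat{\chi_1u}.
$$
For a Helmholtz solution $u$ we have $(\Delta+\kappa^2)(\chi_1u)=2\nabla\chi_1\cdot\nabla u+u\Delta\chi_1$. Caccioppoli's inequality gives $\|\nabla u\|_{L^2(B_{1/3})}\lesssim\kappa\|u\|_{L^2(B_{1/2})}$. Hence
$$
\|Uu\|_{L^2}^2=(2\pi)^d\big(\|\chi_1u\|_{L^2}^2+\kappa^{-2}\|(\Delta+\kappa^2)(\chi_1u)\|_{L^2}^2\big)\lesssim\int a_0|u|^2 .
$$
By Plancherel's theorem, $T$ is the matrix of $U^*GU$ on the complex span of the $u_i$, where $G$ has kernel
$$
(2\pi)^{-2d}\,w(\eta)^{1/2}\,\hat h(\eta-\xi)\,w(\xi)^{1/2}.
$$
Therefore
$$
\|T\|_{\rm HS}^2\lesssim\|G\|_{\rm HS}^2\lesssim\int|\hat h(\gamma)|^2\,\Theta(\gamma)\,d\gamma,
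\qquad \Theta(\gamma)=\int w(\xi)w(\xi+\gamma)\,d\xi .
$$

**Step 3: the bound on $\Theta$.** We have $w\le(1+(|\xi|-\kappa)^2)^{-1}$ everywhere, and $w\lesssim\kappa^2|\xi|^{-4}$ for $|\xi|\ge2\kappa$. Since $d\le3$,
$$
\Theta(\gamma)\le\int w\lesssim\kappa^{d-1},\qquad \int_{|\xi|\le\kappa/2}w\lesssim\kappa^{d-2}.
$$
It remains to show that $\Theta(\gamma)\lesssim\kappa^{d-1}\langle\gamma\rangle^{-1}$ for $0<|\gamma|\le\kappa/2$. We use the inequality
$$
\frac1{(1+x^2)(1+y^2)}\le\frac2{1+(x-y)^2}\Big(\frac1{1+x^2}+\frac1{1+y^2}\Big)
$$
and the symmetry $\xi\mapsto-\xi-\gamma$. They give
$$
\Theta(\gamma)\le4\int\frac{w(\xi)\,d\xi}{1+\kappa^{-2}(2\xi\cdot\gamma+|\gamma|^2)^2}.
$$
The region $|\xi|\le\kappa/2$ contributes $O(\kappa^{d-2})$, which is acceptable.

For $\xi=r\theta$ with $r\ge\kappa/2$, the denominator is at least $1+|\gamma|^2(\theta\cdot e+t_0)^2$, where $e=\gamma/|\gamma|$ and $t_0=|\gamma|/(2r)\le1/2$. The distribution of $\theta\cdot e$ has bounded density on $[-\frac34,\frac34]$, and outside this interval $|\theta\cdot e+t_0|\ge\frac14$. So the reciprocal of the denominator has integral $O(\langle\gamma\rangle^{-1})$ over $S$. Integrating in $r$ completes the proof. ∎

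We use two standard results from [10].

- **Fano-type bound** ([10, Theorem 2.5]). Suppose that $M+1\ge3$ parameters are pairwise at distance at least $2\Delta$. Suppose that their laws satisfy $\mathrm{KL}(\mathbb Q_i\|\mathbb Q_0)\le\frac1{16}\log M$ for $1\le i\le M$. Then the minimax risk is at least an absolute constant times $\Delta$.
- **Varshamov–Gilbert bound** ([10, Lemma 2.9]). For $J\ge8$, the cube $\{0,1\}^J$ contains $0$ and at least $2^{J/8}$ further points with all pairwise Hamming distances at least $J/8$.

**Proof of the lower bounds in Theorem 2.** The two sources in Theorem 1(c) have the same observation law for every $N$. By the triangle inequality, the minimax risk is $\gtrsim k^{-1}$. We may therefore assume $\rho_q(n)\ge k^{-1}$.

Put $\lambda=\lambda_q$. Since $\rho_2=\lambda_2^{-s}$ and $\rho_\infty=\lambda_\infty^{d/2-s}$, we have
$$
\lambda\le k^{1/(s-d/2)},\qquad\text{where } 1/(s-d/2)<1. \tag{6.1}
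$$
By increasing $k_0$, we may assume that $\lambda$ is large. Choose $J\asymp\lambda^d$ points $x_i\in B_{1/8}$, with $J\ge8$, at mutual distance at least $1/\lambda$. The functions $\varphi_i=\varphi(\lambda(\cdot-x_i))$ have disjoint supports in $B_{1/4}$. Every $h$ in their span satisfies
$$
\|h\|_{H^t}\le C_t\lambda^t\|h\|_2,\qquad t\ge-1 . \tag{6.2}
$$
For integers $t\ge0$ this follows from disjointness and scaling. For $t=-1$ it follows from $\varphi=\partial_1\varphi_0$. The other cases follow by interpolation.

By (6.1), and by (6.2) with a large fixed $t$,
$$
\int_{|\gamma|>\kappa_*/2}|\hat h|^2\lesssim(\lambda/k)^{2t}\|h\|_2^2\lesssim\lambda^{-1}\|h\|_2^2 .
$$
Lemma 9 and (6.2) with $t=-1/2$ now give, when $|h|\le\delta_0/2$,
$$
\mathrm{KL}(\mathbb P_h^{\otimes N}\,\|\,\mathbb P_0^{\otimes N})\lesssim n\lambda^{-1}\|h\|_2^2 . \tag{6.3}
$$

Both families below satisfy $\|h\|_2\lesssim\delta\lambda^{-s}$, and hence $\|h\|_{H^s}\lesssim\delta$. For small $\delta$, it follows that $|h|\le\delta_0/2$ and that the sources belong to $\mathcal G$. Recall that $\Pi(hI)=hI$.

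*Case $q=2$.* Take $h_\omega=\delta\lambda^{-s}\sum_i\omega_i\varphi_i$, with $\omega$ in a Varshamov–Gilbert set. These functions are separated in $L^2$ by a constant times $\delta\lambda^{-s}=\delta\rho_2(n)$. By (6.3), the divergences are
$$
\lesssim\delta^2n\lambda^{-2s-1}=\delta^2\lambda^d\lesssim\delta^2J .
$$

*Case $q=\infty$.* Take $h_0=0$ and $h_i=\delta\lambda^{d/2-s}\varphi_i$ for $1\le i\le J$. These functions are separated in $L^\infty$ by a constant times $\delta\rho_\infty(n)$. The divergences are
$$
\lesssim\delta^2n\lambda^{-2s-1}=\delta^2\log n\lesssim\delta^2\log J .
$$

In both cases the Fano-type bound applies for small $\delta$. The minimax risk is therefore $\gtrsim\rho_q(n)$. ∎

*Remark (white noise).* Let $m=0$, and consider polyharmonic or electromagnetic waves. By (5.1), $\mathbb P_h$ is also the far-field law of white noise with strength $(a_0+h)I$. Thus $\rho_q(Nk^{d-1})$ is the minimax rate over the white-noise sources in $\mathcal G$ whenever it is at least $k^{-1}$. This includes $N=1$.

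## 7. Proof of Proposition 4

For each coordinate vector $e_i\in\mathbb R^p$ there is a direction $\theta$ with $P_1(\theta)e_i=e_i$. Applying (3.1) with $\phi=\theta$ gives
$$
\int\sigma_{ii}\le\|F^f\|_\infty+R_0/\kappa_1 .
$$
Summing over $i$ and using the frequency condition, we obtain
$$
2pR_0/\kappa_1\le\mu\le2p\|F^f\|_\infty . \tag{7.1}
$$
Since $\sigma\ge0$, we have $|\hat\sigma|\le\mu$. Hence, for every $\lambda>0$,
$$
\|\sigma\|_\infty\le C\big(\lambda^d\mu+\lambda^{d/2-s}\|\sigma\|_{H^s}\big).
$$
Optimizing in $\lambda$ gives
$$
\|\sigma\|_\infty\le C\big(\|\sigma\|_{H^s}/\mu\big)^{2d/(2s+d)}\mu .
$$
This is a Gagliardo–Nirenberg inequality, whose exponent also appears in [7]. Inserting both inequalities of (7.1) proves the estimate.

For optimality, let $k$ be large and take $f=f_{a,0}$ with $a=\delta\lambda^{d/2-s}\chi(\lambda x)^2I$. Then $\|a\|_{H^s}\asymp1$ and $\mu\asymp\lambda^{-s-d/2}$. Choose $\lambda$ so that $\mu=2pR_0/\kappa_1$.

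By Lemma 8, $R_f(0)\lesssim\mu$, so $R_f(0)\le R_0$ for large $k$. By (5.1), $\|F^f\|_\infty\le\mu$. Therefore
$$
\frac{\|\sigma\|_\infty}{\|F^f\|_\infty}\gtrsim\lambda^d\asymp k^{2d/(2s+d)} .\qquad∎
$$
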